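# On biases and Turán inequalities for $k$-regular partitions

Claude

*Autonomous unpublished manuscript*

## Abstract

Craig's thesis uses the circle method to prove two families of partition inequalities for large $n$. We determine where each family begins to hold.

The first concerns parts in residue classes modulo $t$. We prove that the bias towards small residues holds for every modulus and every bound on multiplicities, with five exceptional cases. This settles conjectures of Craig and of Jackson and Otgonbayar.

The second consists of the Turán inequalities of order $d$ for $k$-regular partitions. For large $d$ we give a formula for their threshold which is exact up to rounding and uniform in $k$. For almost all $d$, we deduce that the threshold stops depending on $k$ at $k\sim\frac{12}{\pi^2}d\log^2d$. This proves a conjecture of Zheng for those $d$.

## 1. Introduction

### 1.1. Partitions with bounded multiplicities

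A *partition* of $n$ is a way of writing $n$ as an unordered sum of positive integers, called its *parts*. It is *$k$-distinct* if no part occurs $k$ or more times, and *$k$-regular* if no part is divisible by $k$. By Glaisher's theorem both kinds are counted by one function $p_k(n)$. Writing $[k]_x:=1+x+\dots+x^{k-1}$ and $P(q):=\prod_{j\ge1}(1-q^j)^{-1}$, we have
$$F_k(q):=\sum_{n\ge0}p_k(n)q^n=\prod_{j\ge1}[k]_{q^j}=\frac{P(q)}{P(q^k)}.$$
We also put $F_\infty:=P$, so that $p_\infty(n)=p(n)$ is the ordinary partition function.

### 1.2. Parts in residue classes

For $1\le r\le t$, let $D^{(k)}_{r,t}(n)$ be the total number of parts congruent to $r$ modulo $t$ in the $k$-distinct partitions of $n$. Following work of Beckwith and Mertens [BM] on unrestricted partitions, Craig [Cr, §1.2.1 and Chapter 3] proved that $D^{(2)}_{r,t}(n)\ge D^{(2)}_{s,t}(n)$ for $r<s$ and large $n$. With explicit error terms and a computer search, he obtained this for all $n>8$ when $t\le10$. He also predicted the complete list of exceptions for all $t$.

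Jackson and Otgonbayar [JO] extended the asymptotics to all $k$ and the verification to $k,t\le10$. They conjectured that, for $t\ge6$, there is no exception when $k\ge3$, and that the inequality is strict for $n>\max(t+3,16)$ when $k\ge2$. We prove all of these statements.

**Theorem 1.1.** *Let $k\ge2$, $1\le r<s\le t$ and $n\ge0$ be integers. Then the following are true.*

1. *The inequality $D^{(k)}_{r,t}(n)\ge D^{(k)}_{s,t}(n)$ fails if and only if $k=2$ and either*
$$(r,s,n)\in\{(1,2,2),(2,3,4),(2,4,4),(4,5,8)\},$$
*or $(r,s,n)=(3,4,7)$ and $t\ge5$.*
2. *If $n\ge\max(r+5,17)$, then $D^{(k)}_{r,t}(n)>D^{(k)}_{s,t}(n)$.*

**Remark.** Both constants in (2) are optimal. For $k=2$, $s=r+1$ and $t\ge n$, equality holds at $(r,n)=(8,16)$, and at $n=r+4$ whenever $r\ge5$.

### 1.3. Turán inequalities

The Turán inequalities of order $d$ hold at $n$ when the *Jensen polynomial*
$$J_k^{d,n}(X):=\sum_{j=0}^d\binom dj p_k(n+j)X^j$$
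is *hyperbolic*, that is, has only real zeros. Let $N_k(d)$ be the least $N$ such that this is so for all $n\ge N$.

Griffin, Ono, Rolen and Zagier [GORZ] proved that $N_\infty(d)$ exists, and Larson and Wagner [LW] showed that $N_\infty(d)\le(3d)^{24d}(50d)^{3d^2}$. For finite $k$, existence is due to Craig and Pun [CP], [Cr, Chapter 7], who tabulated conjectural values for small $k$ and $d$. Zheng [Zh] recently obtained sharp thresholds in degrees $2$ and $3$.

Put $m:=3$ if $k\in\{2,4\}$ and $m:=2$ otherwise. For each class $r$ modulo $m$, Section 4.1 defines a real number $T_k(d,r)$ as the root of an explicit equation. We call the class *degenerate* if $k=4$ and $4r+5d\equiv3\pmod 6$.

**Theorem 1.2.** *There are absolute constants $d_0$ and $C$ with the following property. Let $d\ge d_0$, $2\le k\le\infty$, $n\ge0$ and $n\equiv r\pmod m$. If*
$$|n-T_k(d,r)|>\frac{C}{\sqrt{\log d}},$$
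*then $J_k^{d,n}$ is hyperbolic if and only if $n>T_k(d,r)$. In a degenerate class the same holds with $C\log d$ in place of $C/\sqrt{\log d}$.*

Thus at most one shift is left undecided in each nondegenerate class.

**Corollary 1.3.** *As $d\to\infty$, uniformly for $2\le k\le\infty$, we have*
$$N_k(d)=\max_rT_k(d,r)+O(1)\qquad\text{and}\qquad N_k(d)\sim C_k\,d^2\log^2d.$$
*Here $C_2=\frac{27}{4\pi^2}$, $C_4=\frac9{2\pi^2}$, $C_\infty=\frac6{\pi^2}$, and*
$$C_k=\frac{6k}{\pi^2(k-1)}\quad(k\text{ odd}),\qquad C_k=\frac{6k}{\pi^2\left(2\sqrt{k-1}-\sqrt{k-4}\right)^2}\quad(k\ge6\text{ even}).$$

**Example.** The table gives the larger of the two numbers $T_\infty(d,r)$, rounded to one decimal, and the numerically observed values of $N_\infty(d)$ from [GORZ]. In each column, $N_\infty(d)-1$ is the last integer of the class $r$ below $T_\infty(d,r)$.

| $d$ | 4 | 6 | 8 | 16 | 32 |
|---|---|---|---|---|---|
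| $r$ | 1 | 1 | 0 | 0 | 0 |
| $T_\infty(d,r)$ | 206.8 | 609.1 | 1269.3 | 6917.9 | 35626.2 |
| $N_\infty(d)$ | 206 | 610 | 1269 | 6917 | 35627 |

Let $K_d$ be the least $K$ such that $N_k(d)=N_\infty(d)$ for all $k\ge K$. Zheng [Zh] proved that $K_d$ exists and conjectured that $K_d\le N_\infty(d)+d$ for $d\ge6$. The uniformity in Theorem 1.2 shows that $K_d$ is typically smaller than this by a factor of order $d$.

**Corollary 1.4.** *The following are true as $d\to\infty$.*

1. *If $k\sim\alpha\,d\log^2d$ with $0<\alpha<12/\pi^2$ fixed, then*
$$N_k(d)-N_\infty(d)=(-1)^{k+1}d^{\,1-\pi^2\alpha/12+o(1)}.$$
2. *Along a set of $d$ of density one, $K_d\sim\frac{12}{\pi^2}d\log^2d$, and $N_\infty(d)-1$ is exactly the largest integer $n$ with $n<T_\infty(d,n\bmod2)$.*
3. *For every large $d$, we have $K_d\le N_\infty(d)+d+2$.*

**Remark.** We make two remarks on these results.

1. We do not compute $d_0$. Nor do we obtain Zheng's conjecture for every large $d$, since part (3) misses it by $2$.
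2. The threshold comes from a competition between $q=1$ and the primitive $m$-th roots of unity. Odlyzko [Od] exploited such a competition for the finite differences of $p(n)$. Iskander and Jain [IJ] showed that the first Rademacher term alone has hyperbolic Jensen polynomials, and Holland [Ho] studied growing degree for Riemann's $\xi$-function. The monotone quadratic form in Lemma 4.3 is modelled on Sonine's argument [Sz, §7.31].

Section 2 recalls standard tools. Section 3 proves Theorem 1.1 by comparing consecutive part sizes, with no asymptotics. Section 4 proves the remaining results by the circle method.

## 2. Background

**The modular transformation law.** For $\gcd(l,j)=1$ and $\operatorname{Re}z>0$ we have [Ap, Theorem 5.1]
$$P\left(e^{2\pi il/j-z}\right)=e^{\pi i\,s(l,j)}\sqrt{\frac{jz}{2\pi}}\,\exp\left(\frac{\pi^2}{6j^2z}-\frac z{24}\right)P\left(\zeta e^{-4\pi^2/(j^2z)}\right).\tag{2.1}$$
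Here $\zeta$ is a root of unity and $s(l,j)$ is the Dedekind sum. In particular $s(1,2)=0$ and $s(\pm1,3)=\pm\frac1{18}$.

**The saddle point method** (see [Ol, Chapter 4]). Let $\Psi$ and $\log G$ be holomorphic near a vertical segment. Suppose that $\operatorname{Re}\Psi$ has its maximum on the segment only at an interior point where $\Psi'=0$ and $\Psi''>0$. Write $\Psi_j$ for the $j$-th derivative. As $N\to\infty$,
$$\frac1{2\pi i}\int e^{N\Psi}G\,dt=\frac{Ge^{N\Psi}}{\sqrt{2\pi N\Psi_2}}\left(1+\frac{c_1}N+O(N^{-2})\right),\tag{2.2}$$
$$c_1=-\frac{G''}{2G\Psi_2}+\frac{G'\Psi_3}{2G\Psi_2^2}+\frac{\Psi_4}{8\Psi_2^2}-\frac{5\Psi_3^2}{24\Psi_2^3},$$
with everything evaluated at the saddle. This holds uniformly for bounded $\log G$. It also holds uniformly under sufficiently small perturbations of $\Psi$ and of the endpoints, using the perturbed saddle.

**Rolle's theorem.** Differentiating $J_k^{d,n}$ and its reversal shows that
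$$J_k^{d,n}\text{ hyperbolic}\ \Longrightarrow\ J_k^{d-1,n+1}\text{ and }J_k^{d-1,n}\text{ hyperbolic}.\tag{2.3}$$

## 3. Biases for parts of partitions

### 3.1. Generating functions

We write $\succeq$ for coefficientwise inequality. Fix a finite $k$, and let $M(a,n)$ be the total number of parts equal to $a$ in the $k$-distinct partitions of $n$.

A partition with $i$ parts $a$ and $j$ parts $a+1$ contributes $i-j$ to $M(a,n)-M(a+1,n)$. Pairing $(i,j)$ with $(j,i)$ gives
$$\sum_{n\ge0}\big(M(a,n)-M(a+1,n)\big)q^n=X_a\Pi_a,$$
where
$$X_a:=\sum_{0\le j<i<k}(i-j)q^{ia+j(a+1)}[i-j]_q\succeq q^a,\qquad \Pi_a:=(1-q)\prod_{j\ne a,a+1}[k]_{q^j}.$$

**Proposition 3.1.** *We have $M(a,n)\ge M(a+1,n)$ unless $k=2$ and $(a,n)$ is one of $(1,2),(2,4),(3,7),(4,8)$. The inequality is strict for $n\ge\max(a+5,17)$.*

*Proof.* **Small cases.** Suppose that $a\le2$, or that $(k,a)$ is one of $(2,3),(2,4),(3,3),(4,3),(4,4)$. Let $P_j$ be the product of the $[k]_{q^i}$ over $i<j$ with $i\ne a,a+1$. Telescoping the sequence $(1-q+q^j)P_j$ gives
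$$\Pi_a=V_a+\sum_{j\ge a+2}P_j\Big(q^{kj+1}+\sum_{i=2}^{k-1}q^{ij}\Big),\qquad V_a:=(1-q+q^{a+2})\prod_{j<a}[k]_{q^j}.$$
If $a\ge2$, then $P_j\succeq1+q$, so the sum over $j$ has positive coefficients from $q^{2a+5}$ on. If $a=1$, then $P_j\succeq1+q^3$ for $j\ge4$, so it has positive coefficients from $q^{11}$ on. After multiplication by $X_a$, this sum is therefore nonnegative, and positive from $q^{17}$ on.

It remains to examine $X_aV_a$. We use
$$(1-q+q^c)[h]_q=1-q^h+q^c[h]_q,\tag{3.1}$$
which is nonnegative when $h\ge c$.

- Let $k=2$, so that $X_a=q^a$. Then $V_1\succeq-q$, $V_2\succeq-q^2$, $V_3\succeq-q^4$, and $V_4=(1-q^4+q^6[4]_q)(1+q^3)\succeq-q^4$. This leaves only the four stated exceptions.
- Let $k\ge3$ and $a=1$. Then $X_1=\sum_{h=1}^{k-1}hq^h[h]_q[k-h]_{q^3}$. By (3.1) we may discard the terms with $h\ge3$, so
$$X_1V_1\succeq(q-q^2+q^4)[k-1]_{q^3}+2(q^2-q^4+q^5)[k-2]_{q^3}.$$
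This is nonnegative because $(q+q^4)[k-1]_{q^3}\succeq2q^4[k-2]_{q^3}$ and $(q^2+q^5)[k-2]_{q^3}\succeq q^2[k-1]_{q^3}$.
- If $k\ge4$ and $a=2$, then $V_2\succeq0$ by (3.1).
- If $k=4$ and $a\in\{3,4\}$, then $V_a\succeq0$, because
$$(1-q+q^{a+2})[4]_q[4]_{q^2}=(1+q^2)(1-q^8)+q^{a+2}[4]_q[4]_{q^2}\succeq0.$$
- If $k=3$, then $X_a=q^a(1+2q^a+2q^{a+1}+q^{2a+1})$. Starting from $q^a$, the coefficients of $X_aV_a$ are
$$1,0,2,1,1,0,1,4,3,3,1,1\qquad(a=2),$$
$$1,0,1,1,3,2,1,2,3,5,4,6,6,7,5,3,2,1,1\qquad(a=3).$$

**Remaining cases.** For $k\nmid c$, call $\{c,ck,ck^2,\dots\}$ the *chain* of $c$. The product of $[k]_{q^j}$ over this chain is $1/(1-q^c)$. Let $\mathcal S$ consist of the positive integers other than $a$, $a+1$ and $1,k,k^2,\dots$.

If neither $a$ nor $a+1$ is a power of $k$, then $\Pi_a=\prod_{j\in\mathcal S}[k]_{q^j}$. In this case we call every $k$-distinct partition with parts in $\mathcal S$ *admissible*.

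Otherwise some $b\in\{a,a+1\}$ is a power of $k$, and
$$\Pi_a=\frac{1-q^b}{1-q^{kb}}\prod_{j\in\mathcal S}[k]_{q^j}.$$
Put $c=3$ if $k=2$ and $c=2$ if $k\ge3$, and put $c'=b-c$. Since the small cases are excluded, $1<c<c'<b-1$. None of $c$, $c'$, $b\pm1$ is divisible by $k$, so the chains of $c$ and $c'$ are distinct and lie in $\mathcal S$. We now call a $k$-distinct partition with parts in $\mathcal S$ admissible if it does not use both chains. We have
$$\frac{1-q^b}{(1-q^c)(1-q^{c'})}=\frac1{1-q^c}+\frac1{1-q^{c'}}-1.$$
Hence in both cases $\Pi_a$ dominates the generating function of the admissible partitions. This proves the weak inequality.

For strictness, put $j=n-a\ge\max(5,17-a)$. If $j\in\mathcal S$, we use the partition with one part. So assume that $j\notin\mathcal S$.

If $k\ge3$, then $X_a\succeq q^a(1+q^a+q^{a+1})$ and $2\in\mathcal S$. The empty partition and the partition $(2)$ therefore handle $a\le j\le a+3$. Any other $j$ is a power of $k$ different from $a$ and $a+1$, and then $(j-2,2)$ is admissible.

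If $k=2$, there are three possibilities.

- If $j\le8$, then $a\ge9$ and $j=8$, and $(5,3)$ is admissible.
- If $j\ge16$ is a power of $2$, consider $(j-3,3)$, $(j-5,5)$ and $(j-7,7)$. At most one contains $a$ or $a+1$, and at most one equals $(c',c)$. So one is admissible.
- Otherwise $j\ge9$ and $j\in\{a,a+1\}$. Then $(j-3,3)$ is admissible unless $j-3$ is a power of $2$. In that event neither $a$ nor $a+1$ is a power of $2$, and $(j-5,5)$ is admissible. ∎

### 3.2. Proof of Theorem 1.1

We have
$$D^{(k)}_{r,t}(n)-D^{(k)}_{s,t}(n)=\sum_{i\ge0}\ \sum_{a=it+r}^{it+s-1}\big(M(a,n)-M(a+1,n)\big).$$
Proposition 3.1 gives (2) from the term $a=r$. It also gives (1), except when $k=2$ and $n\in\{2,4,7,8\}$. For these $n$, the vectors $(M(a,n))_{a\le n}$ are
$$(0,1),\qquad(1,0,1,1),\qquad(2,2,1,2,1,1,1),\qquad(3,2,2,1,2,1,1,1).$$
Summing their entries over residue classes for $t<n$, and reading them directly for $t\ge n$, gives exactly the stated exceptions. ∎

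## 4. Turán inequalities

### 4.1. Set-up and notation

All estimates in this section are for $d\to\infty$ and are uniform in $k$. The letter $c$ denotes a small positive constant. We work in the window
$$\tfrac14(d\log d)^2\le n\le2(d\log d)^2.\tag{4.1}$$
If $k\le d\log d$, put
$$A:=\frac{\pi^2}6\Big(1-\frac1k\Big),\qquad B:=\frac{\pi^2}{6m^2}\Big(1-\frac{\gcd(m,k)^2}k\Big).$$
If $k>d\log d$, put $A:=\pi^2/6$ and $B:=\pi^2/24$. Set
$$b:=\sqrt{B/A},\quad y:=n+\frac d2-\frac1{24},\quad\lambda:=\sqrt{Ay},\quad z_0:=\frac A\lambda,\quad v:=\sqrt{\frac d{2\lambda}}.$$
Then $0.3<b\le\frac12$, $\lambda\asymp d\log d$ and $v\asymp(\log d)^{-1/2}$. Define
$$g(z):=F_k(e^{-z})e^{z/24-A/z},\qquad h(z):=F_k(e^{-2\pi i/m-z})e^{z/24-B/z},$$
and write $\mathcal Dg:=\operatorname{Re}\big((z^2g''+3zg')/4g\big)$, and likewise $\mathcal Dh$.

Define $u\in(0,1)$, $\sigma$ and $\Theta$ by
$$\frac{u^2}{(1+u^2)\sqrt{1-u^2}}=v^2,\qquad\sigma:=z_0\frac{\sqrt{1-u^2}}{1-iu},\qquad\Theta:=d\Big(\frac\pi2-u\Big).$$
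For $m=2$ put $\chi(w):=(-1)^{r+d}$. For $m=3$ put
$$\chi(w):=2\cos\Big(\frac{\pi(4r+5d)}6+\varphi_k+\frac{dz_0}{2\sqrt3}\Big(w-\frac13\Big)\Big),\qquad\varphi_2:=-\frac\pi9,\quad\varphi_4:=0.$$
Let $\chi_*:=\chi(\operatorname{Re}\sigma/z_0)$. Then $|\chi_*|\asymp v^2$ in a degenerate class, and $|\chi_*|\asymp1$ otherwise. Let $\vartheta$ be the distance from $\Theta$ to the set $\Omega:=\{\omega:\cos\omega=-\operatorname{sgn}\chi_*\}$.

Finally, put
$$R:=\sqrt{\frac2\pi}\,\frac{|g(\sigma)|\,(\operatorname{Im}\sigma)^d}{|2A\sigma^{-3}+d(\operatorname{Im}\sigma)^{-2}|^{1/2}}\exp\Big(\frac d{u^2}-\frac{\mathcal Dg(z_0)}\lambda\Big),$$
$$E:=|\chi_*|\Big(2\sin\frac\pi m\Big)^d\frac{bz_0|h(bz_0)|}{\sqrt{4\pi b\lambda}}\exp\Big(2b\lambda-\frac{\mathcal Dh(bz_0)+3/16}{b\lambda}\Big),$$
$$\Lambda:=\log\frac RE+\delta(\vartheta),\qquad\text{where}\quad\delta(\theta):=\frac{3\theta^2-1}{12d}+\frac{4\theta^2-27}{128\lambda}.$$
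Holding $r$ fixed and treating $n$ as a real variable, we define **$T_k(d,r)$ to be the zero of $\Lambda$ in the window (4.1)**. The next lemma shows that this makes sense.

**Lemma 4.1.** *The following are true.*

1. *For $s$ in a fixed compact subset of $\operatorname{Re}s>0$, both $\log\frac{g(z_0s)}{g(z_0)}$ and $\log\frac{h(z_0s)}{h(z_0)}$ are $O(1)$. If $m=3$, then $h(z)=k^{-1/2}e^{i\varphi_k+kz/24}(1+O(e^{-c\lambda}))$ for $z=z_0s$.*
2. *In the window, $\Lambda$ increases in $n$ with slope $(1-b+o(1))z_0$. There are bounded constants $c_k$ such that*
$$\frac\Lambda d=\psi(d,n)+o(1),\qquad\psi(d,n):=\frac1d\sqrt{\frac n{C_k}}+\frac14\log\frac{d^2}{n^3}+c_k.$$
*In particular, $T_k(d,r)$ exists, is unique, and satisfies $T_k(d,r)\sim C_kd^2\log^2d$.*

*Proof.* Apply (2.1) to the numerator of $P(q)/P(q^k)$. If $k\le d\log d$, then $kz_0\ll1$, and we apply it to the denominator too. Otherwise $|q^k|$ is bounded away from $1$, so $\log P(q^k)=O(1)$. This gives (1). It also shows that $\log g(z_0)$ and $\log|h(z_0)|$ are $O(\log d)$.

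For (2), note that $u^{-2}-v^{-2}$ is a power series in $v^2$ with constant term $-\frac12$. Hence
$$\Lambda=2(1-b)\lambda-\frac d2+d\log\frac{vz_0}{2\sin(\pi/m)}+o(d).$$
Moreover $2(1-b)\lambda=\sqrt{n/C_k}+O(1)$ and $(vz_0)^4=Ad^2/(4y^3)$, which gives the formula for $\psi$.

The derivative of $d/u^2-2b\lambda$ is $(1-b+o(1))z_0$. By (1) and Cauchy's estimates, all other terms have Lipschitz constant $O(d/y)=o(z_0)$. The last assertion follows because $\frac13<C_k<1$. ∎

Until Section 4.5 we assume that $n\equiv r\pmod m$ is an integer in the window and that $|\Lambda|\le d$.

### 4.2. Major and minor arcs

Consider
$$Y(w):=\sum_{j=0}^d\binom dj\Big(1-\frac{z_0w}2\Big)^j\Big(-1-\frac{z_0w}2\Big)^{d-j}p_k(n+j).$$
This is a real Möbius transform of $J_k^{d,n}$. It has degree $d$, and it is hyperbolic exactly when $J_k^{d,n}$ is.

We write $w=1+v\xi$ and define $\xi_*$ by $1+v\xi_*=\operatorname{Re}\sigma/z_0$, so that $\xi_*=O(v)$. Put
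$$\mathcal N:=g(z_0)e^{2\lambda}(vz_0)^{d+1},\qquad\text{so that}\quad R=\mathcal Ne^{-d/2+o(d)}.$$
We fix a large constant $\rho_0$, and then a constant $\rho_1$ that is large in terms of $\rho_0$. Let $\Gamma$ be the arc $|1+vt|=1$, $|t|\le\rho_1$, oriented upwards. Let $f(t):=t^2/(2+2vt)$. On the whole circle $|1+vt|=1$ we have $f(t)=-|t|^2/2$.

**Lemma 4.2.** *There is a holomorphic function $\tilde g$, real on the real axis, with*
$$\tilde g(t)=\frac{g(z_0(1+vt))}{g(z_0)}\big(1+O(v/\lambda)\big)$$
*on every fixed disc, such that the following holds. Put*
$$H_j(\xi):=\frac1{2\pi i}\int_\Gamma e^{d\,f(t)}\tilde g(t)(t-\xi)^j\,dt,\qquad\mathcal E(\xi):=\frac{Y(w)}{\mathcal N}-H_d(\xi).$$
*Then for complex $|\xi|\le\rho_0+1$,*
$$\mathcal E(\xi)=\frac E{\mathcal N}\cdot\frac{\chi(w)+O(v^2/\lambda)}{|\chi_*|}.\tag{4.2}$$

*Proof.* Let $x=bz_0$. By Cauchy's theorem,
$$Y(w)=\frac1{2\pi i}\int F_k(e^{-Z})e^{(n+d/2)Z}\Big(2\sinh\frac Z2-z_0w\cosh\frac Z2\Big)^d\,dZ$$
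over one period of the line $\operatorname{Re}Z=x$. The major arcs consist of the points with $\operatorname{Im}Z$ within $Mx$ of $\frac{2\pi}m\mathbb Z$, where $M$ is a large constant.

*Minor arcs.* By Dirichlet's approximation theorem, we can write $q=e^{-Z}=e^{2\pi il/j-z}$ with $\gcd(l,j)=1$, $j\le x^{-1/2}$ and $\operatorname{Re}\frac1{j^2z}\gg1$. Then (2.1) gives
$$\log|F_k(q)|\le B_j\operatorname{Re}(1/z)+O(\log d).$$
Here $B_j=\frac{\pi^2}{6j^2}\big(1-\gcd(j,k)^2/k\big)$ if $k\in\{2,4,6\}$. For other $k$ we take $B_j=\frac{\pi^2}{6j^2}$, using the bound $|P(q^k)|^{-1}\ll1/x$ from the pentagonal number theorem.

If $j\notin\{1,m\}$, then $B_j\le B-c$. This is immediate for $k\in\{2,4,6\}$, and for other $k$ it follows from $B\ge\pi^2/48>\pi^2/54$. If $j\in\{1,m\}$, then $\operatorname{Re}(1/z)\le1/(M^2x)$.

Since $B/x+yx=2b\lambda$ and $E=e^{2b\lambda+O(d)}$, the minor arcs contribute $O(Ee^{-c\lambda})$.

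*The arcs at the primitive $m$-th roots of unity.* Put $Z=2\pi i/m+z$. The last factor of the integrand is
$$\Big(2i\sin\frac\pi m\Big)^d\exp\Big(-\frac{id}2\cot\Big(\frac\pi m\Big)(z-z_0w)+O(dz_0^2)\Big).$$
Here $dz_0\asymp v^2$ and $dz_0^2\asymp v^2/\lambda$. Put $z=bz_0s$, and apply (2.2) with $N=b\lambda$ and $\Psi=s+1/s$. We find $c_1=-\mathcal Dh(bz_0)-\frac3{16}+O(v^2)$.

When $m=2$, the function $h$ is positive on the positive real axis. When $m=3$, we add the conjugate arc. In both cases the total is $E\big(\chi(w)+O(v^2/\lambda)\big)/|\chi_*|$.

*The arc at $q=1$.* Substitute $z_0s=2\tanh(Z/2)$. The integrand becomes
$$z_0^{d+1}e^{\lambda(s+1/s)}(s-w)^d\cdot g(z_0s)\exp\Big(\frac{Az_0}{12}(s^3-s)+O(dz_0^2)\Big)\,ds.$$
We define $g(z_0)\tilde g(t)$, for $s=1+vt$, to be the product of the last two factors. It does not depend on $w$. Note that $\lambda(s+1/s)=2\lambda+d\,f(t)$.

Up to $O(z_0^2)$, the path lies on $\operatorname{Re}s=b$. Replace its part inside the unit circle by the arc of that circle through $s=1$. On the remaining parts $\operatorname{Re}(s+1/s)\le2b+O(z_0^2)$, so the factor $z_0^d$ makes their contribution $O(Ee^{-c\lambda})$. The part of the circle with $|t|>\rho_1$ contributes
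$$\ll\mathcal N\int_{\rho_1}^\infty e^{-d\tau^2/2}(\tau+\rho_0+1)^d\,d\tau\ll\mathcal Ne^{-3d}.$$
This is absorbed in (4.2), because $|\Lambda|\le d$ implies $E/\mathcal N\ge e^{-3d/2-o(d)}$. What remains is $\mathcal NH_d(\xi)$. ∎

### 4.3. Estimates for the main term

**Lemma 4.3.** *There is a constant $\eta>0$ for which the following are true.*

1. *For complex $|\xi|\ge\rho_0$, we have $|H_d(\xi)|\ge|\xi|^de^{-d/8}$.*
2. *On $[-\eta,\eta]$ we have $H_d=e^\ell\cos\omega$, where $\ell$ and $\omega$ are real analytic and*
$$\omega'\asymp d,\qquad\ell''\asymp d,\qquad\ell(0)=-\tfrac d2+o(d),\qquad\ell'(0)=o(d).$$
3. *For real $\eta\le|\xi|\le\rho_0$, we have $|H_d|+|H_d'|/d\ge e^{-d/2+cd}$.*

*These statements require only that $0\le v=o(1)$, and that $\tilde g$ be real on the real axis and $1+o(1)$ on fixed discs. For $v=0$, the arc $\Gamma$ is a segment of the imaginary axis.*

*Proof.* (1) Divide the integral by $(-\xi)^d$. The range $|t|\ge1$ then contributes $O(e^{-d/4})$. On $|t|\le1$, the phase $f(t)+\log(1-t/\xi)$ is a small perturbation of $t^2/2$. The claim follows from (2.2) if $\rho_0$ is large.

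(2) Let $G(\xi)$ be twice the contribution of the upper half of $\Gamma$, so that $H_d=\operatorname{Re}G$ for real $\xi$. The phase is $\Psi=f(t)+\log(t-\xi)$. At $v=\xi=0$, its real part is maximal at the saddle $t=i$, where it equals $-\frac12$. The range $|t|\le\frac14$ is exponentially smaller. Hence, for complex $|\xi|\le2\eta$, formula (2.2) gives
$$\log G=d\,S(\xi)+\log a(\xi)+\frac12\log\frac2{\pi d}+\frac{c_1(\xi)}d+O(d^{-2}).\tag{4.3}$$
Here $S=\Psi$ and $a=\tilde g\,\Psi_2^{-1/2}$ are evaluated at the saddle $t(\xi)$. The saddle equation $f'(t)=-1/(t-\xi)$ gives
$$S'=f',\qquad\Psi_2=f''-f'^2,\qquad t'(\xi)=-f'^2/\Psi_2.\tag{4.4}$$
Thus $S'=i$ and $S''=\frac12$ at $v=\xi=0$. Put $\ell+i\omega=\log G$. Cauchy's estimates allow us to differentiate (4.3), and (2) follows for small $\eta$.

(3) Let $\rho=2(\rho_0+\rho_1)$, and expand
$$f'(t)+\frac{\tilde g'(t)}{d\,\tilde g(t)}=t+\sum_{i\ge0}e_i(t-\xi)^i.$$
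By Cauchy's estimates, $\sum|e_i|\rho^i=o(1)$. Integrating the derivative of $e^{df}\tilde g\,(t-\xi)^j$ over $\Gamma$ gives
$$H_{j+1}+\xi H_j+\frac jdH_{j-1}+\sum_{i\ge0}e_iH_{j+i}=O\big(e^{-d\rho_1^2/2}(\rho/2)^j\big).\tag{4.5}$$

Let $W:=\sup_{j\ge d-1}\rho^{d-j}|H_j(\xi)|$. Since $H_j\ll(\rho/2)^j$, the terms with $j>\rho^2d/4$ are $O(e^{-3d})$. For $d\le j\le\rho^2d/4$, equation (4.5) gives
$$\rho^{d-j-1}|H_{j+1}|\le\big(\tfrac14+\tfrac14+o(1)\big)W+O(e^{-3d}).$$
Therefore $W\ll|U|+|V|+e^{-3d}$, where $U:=H_d$ and $V:=H_{d-1}$.

Now use $H_j'=-jH_{j-1}$ and (4.5) with $j=d-1$. We obtain
$$U'/d=-V,\qquad V'/d=U+\xi V+o(|U|+|V|)+O(e^{-3d}).$$
Put $Q:=U^2+\kappa UV+V^2$ for a small constant $\kappa>0$. Wherever $Q\ge e^{-2d}$, we have
$$Q'/d=\kappa U^2+\kappa\xi UV+(2\xi-\kappa)V^2+o(Q).$$
This is positive on $[\eta,\rho_0]$ if $\kappa$ is small enough. By (2), $Q(\eta)\gg e^{2\ell(\eta)}\ge e^{-d+cd}$. So $Q$ increases throughout $[\eta,\rho_0]$, which proves (3) there. For negative $\xi$, replace $\kappa$ by $-\kappa$. ∎

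The envelope $e^\ell$ is smallest near $\xi_*$, and there we need it precisely.

**Lemma 4.4.** *We have $\ell'(\xi_*)=O(1)$ and, for a suitable branch of $\omega$, $\omega(\xi_*)=\Theta+O(v)$. If $\xi-\xi_*=O(1/d)$, then*
$$\ell(\xi)=\log\frac R{\mathcal N}+\delta\big(\omega(\xi)-\Theta\big)+O(v^3/d).$$

*Proof.* Since $v/\lambda=2v^3/d$, we may drop the factor $1+O(v/\lambda)$ from $\tilde g$. By the definition of $u$, the point $s=\sigma/z_0$ satisfies
$$\lambda(1-s^{-2})+\frac d{i\operatorname{Im}s}=0,\qquad\lambda(s+s^{-1})=\frac d{u^2}-idu.$$
So $s=1+vt$ is the saddle for $\xi=\xi_*$, and $d\operatorname{Im}S(\xi_*)=\Theta$. The real part of the first three terms of (4.3) at $\xi_*$ is $\log(R/\mathcal N)+\mathcal Dg(z_0)/\lambda$.

Write $t-\xi_*=i/\mu$ with $\mu$ real. Then $S'(\xi_*)=f'(t)=i\mu$, so $\ell'(\xi_*)=O(1)$. We have
$$f'=\frac{1-s^{-2}}{2v},\qquad f''=s^{-3},\qquad f'''=-3vs^{-4},\qquad f''''=12v^2s^{-5}.$$
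Thus $s=(1-2iv\mu)^{-1/2}$, and $\operatorname{Im}t=1/\mu$ gives $\mu^2=1+\frac52v^2+O(v^4)$.

Let $\kappa_1$ and $\kappa_2$ be the first two derivatives of $\log g(z_0s)$ at $s=1$. They are real and bounded, and $4\mathcal Dg(z_0)=\kappa_1^2+\kappa_2+3\kappa_1$. Up to $O(v^3)$, we have
$$\Psi_2=2-3iv+v^2,\qquad\Psi_3=2i-3v+\tfrac{39}2iv^2,\qquad\Psi_4=-6-18v^2,$$
$$\tilde g'/\tilde g=v\kappa_1+iv^2\kappa_2,\qquad\tilde g''/\tilde g=v^2(\kappa_1^2+\kappa_2).$$
By (4.4),
$$\frac{S''}{\mu^2}=1-\frac{\mu^2}{\Psi_2},\qquad(\log a)'=\frac{\mu^2}{\Psi_2}\Big(\frac{\tilde g'}{\tilde g}-\frac{f'''-2f'f''}{2\Psi_2}\Big).$$
Both $a$ and $i(\log a)'$ are power series in $iv$ with real coefficients. Hence $\arg a$ and $\operatorname{Re}(\log a)'$ have no $v^2$ term. With $\beta:=v(\frac38+\frac12\kappa_1)$, substitution gives, up to $O(v^3)$,
$$\arg a=2\beta,\qquad\operatorname{Re}(\log a)'=\beta,\qquad\mu^{-2}\operatorname{Re}S''=\tfrac12+\tfrac18v^2,$$
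$$\operatorname{Re}c_1=-\tfrac1{12}-v^2\big(\tfrac9{32}+\tfrac98\kappa_1+\tfrac14\kappa_1^2+\tfrac12\kappa_2\big).$$

Now put $\xi=\xi_*+x/(d\mu)$ in (4.3). We get $\theta:=\omega-\Theta=x+2\beta+O(v^3)$ and
$$\ell=\log\frac R{\mathcal N}+\frac{\mathcal Dg(z_0)}\lambda+\frac1d\Big(\operatorname{Re}c_1+\beta x+\frac{x^2}4+\frac{v^2x^2}{16}+O(v^3)\Big).$$
Completing the square turns the bracket into
$$\frac{3\theta^2-1}{12}+v^2\Big(\frac{\theta^2}{16}-\frac{27}{64}-2\mathcal Dg(z_0)\Big)+O(v^3).$$
Since $v^2/d=1/(2\lambda)$, this is the claim. ∎

### 4.4. A criterion for hyperbolicity

Put $\varepsilon:=1/d$ in a degenerate class, and $\varepsilon:=v^3/d$ otherwise.

**Proposition 4.5.** *There is a constant $C'$ such that $J_k^{d,n}$ is hyperbolic if $C'\varepsilon<\Lambda\le d$, and is not hyperbolic if $-d\le\Lambda<-C'\varepsilon$.*

*Proof.* By (4.2), $\mathcal E$ has no zero in $|\xi|\le\rho_0$, and the first two derivatives of $\log\mathcal E$ are $O(1)$ there. Also
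$$\log|\mathcal E(\xi)|=\log(E/\mathcal N)+O(\varepsilon)\qquad\text{when }\xi-\xi_*=O(1/d).$$
Since $|\mathcal E|\le e^{d/2+o(d)}$, Lemma 4.3(1) gives $|H_d|>|\mathcal E|$ on $|\xi|=\rho_0$. By Rouché's theorem, $H_d+\tau\mathcal E$ has exactly $d$ zeros in $|\xi|<\rho_0$ for every $\tau\in[0,1]$.

*Critical values.* On $[-\eta,\eta]$ consider
$$\Phi:=H_d/\mathcal E=\operatorname{sgn}(\chi_*)\,e^{\tilde\ell}\cos\omega,\qquad\tilde\ell:=\ell-\log|\mathcal E|.$$
We have $\tilde\ell''\asymp d$, $\tilde\ell'(\xi_*)=O(1)$ and $\tilde\ell(\xi_*)=\Lambda+O(1/d)$. At a critical point of $\Phi$,
$$\tan\omega=\tilde\ell'/\omega'\ll|\xi-\xi_*|+1/d,$$
and hence $\log|\Phi|=\tilde\ell+O\big((\xi-\xi_*)^2+d^{-2}\big)$.

If $d|\xi-\xi_*|$ exceeds a suitable constant, it follows that $\log|\Phi|>\Lambda$. At any other critical point with $\Phi<0$, the phase $\omega$ is within $O(1/d)$ of some $\omega_0\in\Omega$, and Lemma 4.4 gives
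$$\log|\Phi|=\Lambda+\delta(\omega_0-\Theta)-\delta(\vartheta)+O(\varepsilon)\ge\Lambda-O(\varepsilon).\tag{4.6}$$

*Suppose that $\Lambda>C'\varepsilon$.* The polynomial $\frac1{2\pi i}\int_{i\mathbb R}e^{dt^2/2}(t-\xi)^d\,dt$ is a rescaled Hermite polynomial, so it has $d$ simple real zeros. We deform it into $Y/\mathcal N$ in three steps, each with a parameter $\tau\in[0,1]$.

1. Scale down to zero the contribution of $|t|>\rho_1$, which is $O(e^{-3d})$ on $|\xi|\le\rho_0+1$.
2. Pass to $H_d$, using the data $\tau v$ and $1+\tau(\tilde g-1)$ in place of $v$ and $\tilde g$.
3. Pass through the functions $H_d+\tau\mathcal E$.

All these functions are real on the real axis. Each has $d$ zeros in $|\xi|<\rho_0$ and none on the boundary. A zero can therefore leave the real axis only through a multiple real zero.

In the first two steps there is no such zero, since Lemma 4.3 gives $|H_d|+|H_d'|/d\ge e^{-d}$ on $[-\rho_0,\rho_0]$. In the third step, $\Lambda>0$ implies $|\mathcal E|+|\mathcal E'|\le e^{-d/2+o(d)}$, so Lemma 4.3(3) excludes $|\xi|\ge\eta$. A multiple zero with $|\xi|<\eta$ would be a critical point of $\Phi$ with value $-\tau\in[-1,0]$. Our bounds for the critical values exclude this when $C'$ is large. Hence $Y$ is hyperbolic.

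*Suppose that $\Lambda<-C'\varepsilon$.* Choose $\omega_0\in\Omega$ nearest to $\Theta$, and let $I$ be the interval where $|\omega-\omega_0|\le\pi/2$. It lies within $O(1/d)$ of $\xi_*$. The function $\Phi$ vanishes at the ends of $I$ and is negative inside. By the equality in (4.6), its minimum on $I$ exceeds $-1$. So $\log(1+\Phi)$ is smooth on $I$ and is not concave.

If $Y$ were hyperbolic, with zeros $\xi_1,\dots,\xi_d\in(-\rho_0,\rho_0)$, then on $I$ we would have
$$\big(\log(1+\Phi)\big)''=-\sum_{i=1}^d\frac1{(\xi-\xi_i)^2}-(\log|\mathcal E|)''\le-\frac d{4\rho_0^2}+O(1)<0.$$
This is a contradiction. ∎

### 4.5. Proofs of Theorem 1.2 and Corollary 1.3

*Proof of Theorem 1.2.* The slope of $\Lambda$ is $\asymp z_0$. Moreover $\varepsilon/z_0\asymp(\log d)^{-1/2}$, or $\asymp\log d$ in a degenerate class. So Proposition 4.5 proves the theorem whenever $(d,n)$ lies in the window and $|\Lambda|\le d$.

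Now fix $n\ge n_0$, where $n_0$ is a large constant. As $d$ runs through the window, $\psi(d,n)$ decreases from large positive to large negative values in steps of size $o(1)$. Choose $d_+<d_-$ with $\psi(d_\pm,n)=\pm\frac12+o(1)$. The degrees $d_+\le d\le d_-$ have just been treated. In particular, $J_k^{d_+,n}$ is hyperbolic and $J_k^{d_-,n}$ is not.

By (2.3), $J_k^{d,n}$ is hyperbolic for all $d<d_+$ and for no $d>d_-$. For large $d$ we have $n>T_k(d,r)$ in the first range and $n<T_k(d,r)$ in the second. This follows from the sign of $\psi$ inside the window, and is immediate outside it.

Finally, let $n<n_0$ and let $d$ be large. If $J_k^{d,n}$ were hyperbolic, then by (2.3) so would be $J_k^{d-(n_0-n),\,n_0}$, which we have just excluded. ∎

*Proof of Corollary 1.3.* In a degenerate class $|\chi_*|\ll v^2$, so its $\Lambda$ exceeds that of the other classes by $\gg\log\log d$. Its $T_k(d,r)$ is therefore smaller by $\gg d\log d$, and it does not affect $N_k(d)$. The corollary now follows from Theorem 1.2 and Lemma 4.1(2). ∎

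### 4.6. Proof of Corollary 1.4

**Lemma 4.6.** *For a set of $d$ of density one, both numbers $T_\infty(d,r)$ are at distance more than $2C/\sqrt{\log d}$ from $\mathbb Z$.*

*Proof.* Index the two classes by the sign of $\chi_*$, so that $\Omega$ is fixed. It suffices to show that the resulting sequence $T(d)$ is equidistributed modulo $1$.

For $k=\infty$ we have $g=\sqrt{z/2\pi}$ and $h=\sqrt{z/\pi}$, up to factors $1+O(e^{-c\lambda})$ which we may ignore. Let $\Lambda_0$ be $\Lambda$ with $\vartheta$ replaced by $0$, and put $L=\lambda/d$. Since $u^2$ is holomorphic in $1/L$ with a simple zero at the origin, the definitions give
$$\Lambda_0/d=L-\tfrac32\log L-\log d+\Xi(1/L,1/d),$$
with $\Xi$ holomorphic near $(0,0)$. By Rouché's theorem, the root $L(d)\sim\log d$ extends holomorphically to large $d$ with $\operatorname{Re}d>0$. Implicit differentiation gives $d\,L'(d)\to1$.

The corresponding value of $n$ is $T_0(d)=d^2L^2/A-d/2+1/24$. Let $\partial$ be the operator $\phi(d)\mapsto d\,\phi'(d)$. Since $\partial(L^2)\sim2\log d$, Cauchy's estimates give
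$$T_0'''(d)=\frac{(\partial+2)(\partial+1)\partial(L^2)}{Ad}\sim\frac{4\log d}{Ad}.$$
Similarly, the value $\Theta_0(d)$ of $\Theta$ at $n=T_0(d)$ satisfies $\Theta_0'''\ll d^{-2}$. Linearizing $\Lambda_0$ at $T_0$ gives
$$T(d)=T_0(d)-\gamma(d)\operatorname{dist}(\Theta_0(d),\Omega)^2+o(1),\qquad\gamma\ll\log d,\quad\gamma'\ll\frac{\log d}d.$$

Fix an integer $l\ne0$. Split $[D,2D]$ into $O(\log^2D)$ intervals on which $\gamma$ is constant up to $o(1)$. On each of them, the periodic function $\theta\mapsto e^{-2\pi il\gamma\operatorname{dist}(\theta,\Omega)^2}$ has Lipschitz constant $O(\log D)$. It is therefore within $o(1)$ of its Fejér mean of order $\log^2D$.

Up to $o(D)$, this reduces $\sum_{D<d\le2D}e^{2\pi ilT(d)}$ to $O(\log^4D)$ exponential sums with phases $lT_0+j\Theta_0/2\pi$, where $|j|\le\log^2D$. Each phase has third derivative of size $\asymp(\log D)/D$.

Van der Corput's test [Ti, Theorem 5.11] bounds a sum of length at most $D$, whose phase has third derivative of size $\asymp\Delta$, by $O(D\Delta^{1/6}+D^{1/2}\Delta^{-1/6})$. So each of our sums is $O(D^{9/10})$, and Weyl's criterion completes the proof. ∎

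*Proof of Corollary 1.4.* Suppose that $k\gg d\log^2d$. Then $k$ enters $\Lambda=\Lambda_k$ only through the factor $1/P(q^k)$ in $g$ and $h$. We have $b=\frac12$ and $\operatorname{Re}\sigma\sim z_0$, so the largest change comes from $h(z_0/2)$. Precisely,
$$\Lambda_k-\Lambda_\infty=(-1)^ke^{-kz_0/2}\Big(1+o(1)+O\big((kz_0)^2/\lambda\big)\Big).$$
At $n=T_\infty(d,r)$ we have $z_0\sim\pi^2/(6d\log d)$. By Lemma 4.1(2), if $k\sim\alpha d\log^2d$ then
$$T_k(d,r)-T_\infty(d,r)=(-1)^{k+1}d^{\,1-\pi^2\alpha/12+o(1)}.$$
Together with Corollary 1.3, this proves (1). It follows that $K_d\ge(12/\pi^2-o(1))\,d\log^2d$.

If instead $k\ge\alpha d\log^2d$ with $\alpha>12/\pi^2$ fixed, the same estimate gives $T_k-T_\infty=O(d^{-c})$ uniformly in $k$. For large $d$ in the set of Lemma 4.6, Theorem 1.2 then decides every shift, with the same answers for $k$ and for $\infty$. This proves (2).

For (3), let $N=N_\infty(d)$ and $k\ge N+d+2$. For $n\le N+1$ we have $J_k^{d,n}=J_\infty^{d,n}$, because $n+d<k$. Since $J_\infty^{d,N}$ and $J_\infty^{d,N+1}$ are hyperbolic, both numbers $T_\infty(d,r)$ are at most $N+1+o(1)$. The same then holds for $T_k(d,r)$. So $J_k^{d,n}$ is hyperbolic for all $n\ge N+2$, and $N_k(d)=N$. ∎

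## References

[Ap] T. M. Apostol, *Modular Functions and Dirichlet Series in Number Theory*, 2nd ed., Springer, 1990.

[BM] O. Beckwith and M. H. Mertens, *On the number of parts of integer partitions lying in given residue classes*, Ann. Comb. 21 (2017), 507–517.

[Cr] W. Craig, *On the coefficients of $q$-series and modular forms*, Ph.D. thesis, University of Virginia, arXiv:2211.05072.

[CP] W. Craig and A. Pun, *A note on the higher order Turán inequalities for $k$-regular partitions*, arXiv:1911.05264.

[GORZ] M. Griffin, K. Ono, L. Rolen and D. Zagier, *Jensen polynomials for the Riemann zeta function and other sequences*, Proc. Natl. Acad. Sci. USA 116 (2019), 11103–11110; arXiv:1902.07321.

[Ho] J. Holland, *A new hyperbolicity wedge and a joint semicircle limit for Jensen polynomials of Riemann's $\xi$-function*, arXiv:2608.08682.

[IJ] J. Iskander and V. Jain, *Hyperbolicity of Appell polynomials of functions in the $\delta$-Laguerre–Pólya class*, arXiv:2002.09906.

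[JO] F. Jackson and M. Otgonbayar, *Biases among congruence classes for parts in $k$-regular partitions*, arXiv:2207.04352.

[LW] H. Larson and I. Wagner, *Hyperbolicity of the partition Jensen polynomials*, arXiv:1904.12727.

[Od] A. M. Odlyzko, *Differences of the partition function*, Acta Arith. 49 (1988), 237–254.

[Ol] F. W. J. Olver, *Asymptotics and Special Functions*, A K Peters, 1997.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford Univ. Press, 1986.

[Zh] Q.-Y. Zheng, *Sharp quadratic and cubic Turán thresholds for regular partitions*, arXiv:2612.05761.
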